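# LINEAR ARTIN APPROXIMATION AND SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [Gr] Greenberg proved that, over a power series ring in one variable $t$, a solution of a polynomial system modulo $t^{cn}$ agrees modulo $t^n$ with a true solution, where $c$ depends only on the system. Artin [Ar2] extended this to several variables, with an unspecified function in place of $cn$.

To be precise, let $F$ be a finite set of polynomials in $\mathbb C[Z_1,\dots,Z_N]$. Let $R_d=\mathbb C[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak m$ and $\mathfrak m$-adic order $\operatorname{ord}$. The *Artin function* $\beta_d(n)$ of $F$ is the least integer $\beta\ge0$ such that every $z\in R_d^N$ with $\operatorname{ord}F(z)\ge\beta$ is congruent modulo $\mathfrak m^n$ to a solution of $F=0$.

Spivakovsky [Sp] announced that Artin functions are always linearly bounded. Delfino and Swanson state this as Conjecture 1.1 of [DS], and prove a special case of it on the way to their inclusion $\overline{I+\mathfrak m^n}\subseteq\overline I+\mathfrak m^{\lfloor n/c\rfloor}$. Rond [R1], [R2] disproved the conjecture, with quadratic lower bounds for $Z_1^2-Z_2^2Z_3$ when $d\ge2$ and for $Z_1Z_2-Z_3Z_4$ when $d\ge3$.

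For $d\ge 2$, linear bounds are known for a few kinds of systems: smooth, linear or monomial ones, those in one unknown, and homogeneous ones in two unknowns (see [R2], [Hi], [Di] and the survey [R4]). Even for the cusp $Z_1^2-Z_2^3$ and $d=2$, the bound obtained in [R3] is doubly exponential.

In this paper we determine which systems $F$ satisfy the conjecture over all the rings $R_d$. Let $X\subseteq\mathbb C^N$ be the reduced zero set of $F$, and let $\nu:\widetilde X\to X$ be its normalization. An *arc* is a germ of a holomorphic map from $(\mathbb C,0)$. Consider the following condition.

> $(\star)$ The variety $\widetilde X$ is smooth. Moreover, if $\alpha(t)$ is an arc on $\widetilde X$ and $\nu\alpha(t)$ is a power series in $t^r$, then $\alpha(t)$ is a power series in $t^r$.

**The main theorem.**

1. *If $X$ satisfies $(\star)$, there is an integer $c$ such that $\beta_d(n)\le cn$ for all $n$ and all $d$.*
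2. *Otherwise there is an $\varepsilon>0$ such that $\beta_d(n)\ge\varepsilon n^2$ for all $n$ and all $d\ge\dim X+2$.*

Thus **a normal variety has linear Artin approximation in every number of variables if and only if it is smooth**. Every normal singularity is a counterexample to the conjecture. On the other hand, every curve satisfies the conjecture, with a constant independent of $d$. For $d\ge\dim X+2$, no growth rate strictly between linear and quadratic occurs.

The theorem concerns constant complex coefficients. When $(\star)$ fails, it does not decide the cases $2\le d\le\dim X+1$.

The proof of (2) uses Drinfeld's finite-dimensional models for deformations of arcs [Dr], which go back to Grinberg and Kazhdan [GK]. The scheme structure of these models is known to detect singularities [BS], but here only their reduced structure is available. Our approximate solutions adapt two devices from Rond's examples: a truncated root of $t^r+x^n$, and the surface $ab=x^n$. The proof of (1) combines Greenberg's induction on subvarieties with analysis on the non-archimedean disc.

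Section 2 reduces (2) to a statement about normal analytic spaces. Section 3 proves (1). Section 4 studies deformations of arcs, Section 5 completes the proof, and Section 6 gives examples.

## 2. Some reductions

Replacing $F$ by generators of the ideal of $X$ changes $\beta_d$ by at most a constant factor independent of $d$, so we make this replacement. Setting the last variable equal to zero shows that $\beta_d\le\beta_{d+1}$.

We need a form of subquadratic approximation that passes to branches and normalizations. Fix an infinite set $\mathcal N$ of positive integers. In Sections 2, 4 and 5, all asymptotic statements refer to $n\to\infty$ in $\mathcal N$, and all maps are holomorphic unless we say otherwise.

**Definition 2.1.** Let $(X,p)\subseteq\mathbb C^N$ be a reduced irreducible analytic germ with ideal $I$. It is *$d$-good* if there is a germ $g\notin I$, called a *witness*, with the following property. Whenever maps $z_n:(\mathbb C^d,0)\to(\mathbb C^N,p)$ satisfy
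$$\operatorname{ord}I(z_n)\ge n^2/C,\qquad \operatorname{ord}g(z_n)\le Cn$$
for some constant $C$ and all large $n$, there are maps $z_n^*:(\mathbb C^d,0)\to(X,p)$ with
$$\operatorname{ord}(z_n^*-z_n)/n\to\infty.$$
A reduced analytic space is *$d$-good* if every branch at every point is $d$-good.

This does not depend on the embedding. A multiple of a witness that is not in $I$ is again a witness. A $d$-good space is $(d-1)$-good.

**Lemma 2.2.** *If $\liminf\beta_d(n)/n^2=0$, then $X$ is $d$-good for a suitable $\mathcal N$.*

*Proof:* Choose $n_i\to\infty$ such that $\varepsilon_i=\max(1,\beta_d(n_i))/n_i^2$ tends to zero. Let $\mathcal N$ consist of the integers $n=\lfloor\varepsilon_i^{1/4}n_i\rfloor$. Then $\beta_d(n_i)/n^2\to0$ and $n_i/n\to\infty$.

Given a branch of $X$, choose $g$ vanishing on the other branches but not on this one. For $z_n$ as in the definition and $n$ large, there is a formal solution congruent to $z_n$ modulo $\mathfrak m^{n_i}$. By Artin's analytic approximation theorem [Ar1], there is a convergent one, $z_n^*$. As $g(z_n^*)\ne0$, it maps into the given branch. ∎

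**Lemma 2.3.** *The normalization of a $d$-good space is $d$-good.*

*Proof:* Work on one branch, and take its witness $g$ in the conductor. Each coordinate on the normalization is then a quotient $a/g$ of functions on the branch. We use $g\nu$ as a witness upstairs.

Given approximate solutions $w_n$ upstairs, approximate $\nu w_n$ by true solutions $z_n^*$. The quotients $a(z_n^*)/g(z_n^*)$ are integral over $\mathbb C\{x\}$, hence holomorphic. They define a lift $w_n^*$ of $z_n^*$. Division by $g$ loses only $O(n)$ in order, so $\operatorname{ord}(w_n^*-w_n)/n\to\infty$. ∎

We will sometimes compute in the ring $\mathbb C\{t,x/t\}$, whose $t$-adic order extends the order on $\mathbb C\{t,x\}$.

**Lemma 2.4.** *If $X$ is $2$-good and $\widetilde X$ is smooth, then $(\star)$ holds.*

*Proof:* Suppose that $\nu\alpha(t)=\gamma(t^r)$. Identify $(\widetilde X,\alpha(0))$ with $(\mathbb C^e,0)$. Take a witness $g$ in the conductor of the corresponding branch, and an arc $\eta$ through $0$ with $g\nu\eta\ne0$. Put
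$$\lambda=\alpha\big(t(1+w)^{1/r}\big)+\eta(T).$$
Then
$$\nu\lambda=\gamma(t^r+t^rw)+T\sum_{j\ge0}\Theta_j(t,T)w^j.$$
Substitute $T=t^{rn}$ and $w=x^n/t^r$. This turns $\lambda$ into a vector $\lambda_n$ over $\mathbb C\{t,x/t\}$.

Dropping the terms with $j\ge n$ from $\nu\lambda_n$ leaves a holomorphic map $z_n(t,x)$, which agrees with $\nu\lambda_n$ to order $n(n-r)$. Setting $x=0$ shows that $\operatorname{ord}g(z_n)=O(n)$. Approximate $z_n$ by a true solution and lift it as in Lemma 2.3. We obtain holomorphic maps $w_n^*(t,x)$ with $\operatorname{ord}(w_n^*-\lambda_n)/n\to\infty$.

Suppose that $t^j$ occurs in $\alpha$ and $r\nmid j$. As $\binom{j/r}{j}\ne0$, the monomial $t^{j-rj}x^{nj}$ occurs in $\lambda_n$. It has order $O(n)$ and a negative exponent of $t$. This contradicts the holomorphy of $w_n^*$. ∎

By these lemmas, part (2) of the main theorem will follow once we show that a normal space of dimension $e$ which is $(e+2)$-good is smooth.

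## 3. The linear bound

In this section $X$ is an affine variety satisfying $(\star)$. Embed $\widetilde X$ in some $\mathbb C^{N'}$ so that $\nu$ is the projection to the first $N$ coordinates.

**Lemma 3.1.** *Let $W\subseteq\widetilde X$ be an irreducible closed subvariety, and put $V=\nu(W)$. Let $V'\to V$ be a projective resolution of singularities, and let $W'$ be the normalization of $V'$ in $\mathbb C(W)$. Then $W'\to V'$ is étale.*

*Proof:* Otherwise, by purity of the branch locus, it ramifies along a divisor. At a general point of that divisor it has the form $(y_1,y_2,\dots)\mapsto(y_1^r,y_2,\dots)$ with $r>1$. Near such a point, $W'\to W$ is injective off the divisor. So the image in $W$ of the arc $(t,0,\dots,0)$ violates $(\star)$. ∎

All norms in this section are non-archimedean and trivial on $\mathbb C$. If $|z|\le1$, we write $|I_V(z)|$ for the largest norm at $z$ of a generator of the ideal of $V$.

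**Lemma 3.2.** *Let $V$ be an irreducible affine variety, and let $u$ be a set of coordinates forming a transcendence basis of $\mathbb C(V)$. There is a nonzero ideal $J_V\subseteq\mathbb C[V]$ with the following property.*

*Let $g$ be a polynomial whose class lies in $J_V$, let $A$ be a complete normed $\mathbb C$-algebra, and let $0<\theta<1$. Suppose that a vector $z$ over $A$ satisfies*
$$|z|\le1,\qquad |g(z)^{-1}|\le\theta^{-1},\qquad |I_V(z)|\le\theta^3.$$
*Then there is a unique $z^*\in V(A)$ with the same $u$-coordinates as $z$ and with $|z^*-z|\le\theta^2$.*

*Proof:* Let $v$ denote the remaining coordinates. Choose equations $f$ of $V$, one for each of these, such that $\delta=\det(\partial f/\partial v)\notin I_V$. Choose $\chi\notin I_V$ with $\chi I_V\subseteq(f)$, and put $J_V=(\delta\chi)$.

The inverse of $(\partial f/\partial v)(z)$ has norm at most $\theta^{-1}$. So Newton's iteration for $f=0$ is a contraction on the ball of radius $\theta^2$. At its fixed point $\chi$ is invertible, so this point lies on $V$. ∎

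Let $K\supseteq\mathbb C$ be a complete, algebraically closed, nontrivially valued field. Let $K\langle y\rangle$ be the ring of analytic functions on the closed unit disc. Let $H$ be the completion of $K(y)$ for the Gauss norm.

We use two standard facts about a set $\Omega$ obtained from the closed Berkovich disc by removing finitely many disjoint open discs $D_i$ with radii in $|K^*|$.

* A finite étale cover of $\Omega$ that splits over the completed residue field of each point is trivial. Indeed, it is a local isomorphism [Be2, Theorem 3.4.1], hence a topological covering, and $\Omega$ is a tree [Be1, §4.2].
* An analytic function on $\Omega$ has a Mittag-Leffler decomposition $w_0+\sum w_i$, where $w_0\in K\langle y\rangle$ and $w_i$ is a series in negative powers of a coordinate on $D_i$ [FP, §2.2]. The norm of $w_i$ is attained at the boundary point of $D_i$. Its norm at that point cannot be decreased by adding a bounded power series on $D_i$.

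**Proposition 3.3.** *For each closed subset $W\subseteq\widetilde X$ there is an integer $c$, independent of $K$, with the following property. Let $\varepsilon\in|K^*|$ with $\varepsilon<1$, and let $w\in H^{N'}$ satisfy*
$$|w|\le1,\qquad \nu(w)\in K\langle y\rangle^N,\qquad |I_W(w)|\le\varepsilon^c.$$
*Then $w$ is within $\varepsilon$ of a vector over $K\langle y\rangle$.*

*Proof:* We use Noetherian induction, the empty set being trivial. The norm of $H$ is multiplicative, so the statement for a union follows from the statements for its components. Assume that $W$ is irreducible, and use the notation of Lemma 3.1.

Apply Lemma 3.2 to $V$ and $W$ with the same $u$. As $\mathbb C[W]$ is integral over $\mathbb C[V]$, there is a polynomial $g$ on $\mathbb C^N$ that is nonzero on $V$ and lies in both $J_V$ and $J_W$. We may also assume that $V'=V$ and $W'=W$ where $g\ne0$.

Apply the induction hypothesis to $W\cap\{g=0\}$. It gives an integer $c_1\geq1$ such that the conclusion holds whenever $|I_W(w)|$ and $|g(w)|$ are at most $\theta=\varepsilon^{c_1}$. We show that $c=3c_1$ works. Put $z=\nu(w)$. We may assume that $|g(z)|>\theta$ in $H$.

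The set $\Omega=\{|g(z)|\ge\theta\}$ has the form described above and contains the Gauss point. Lemma 3.2 gives an analytic map $z^*:\Omega\to V$ and a point $w'\in W(H)$, within $\theta^2$ of $z$ and $w$ respectively. By uniqueness, $\nu(w')=z^*$ at the Gauss point.

*Claim:* The pullback of $W\to V$ by $z^*$ is a trivial cover of $\Omega$.

*Proof of the claim:* Let $\mathcal O$ be the valuation ring of the completed residue field at a point of $\Omega$. By properness, $z^*$ gives a point of $V'(\mathcal O)$. By Lemma 3.1 and Hensel's lemma, it suffices to split $W'\to V'$ over the residue field of $\mathcal O$.

That field is either the algebraically closed residue field $k$ of $K$, or $k(y_1)$, where $y_1$ is the reduction of a coordinate on a closed subdisc. In the second case, the reduction of $z^*$ equals that of $z$, so it is polynomial in $y_1$. The resulting $k(y_1)$-point of $V'$ therefore extends to a morphism $\mathbb A^1_k\to V'$. The affine line is simply connected in characteristic zero, and the claim follows.

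Thus $w'$ extends to an analytic map $w^*:\Omega\to W$ over $z^*$. By integrality, $|w^*|\le1$. At the boundary point of a removed disc $D_i$ we have $|g(z)|=\theta$ and $|\nu(w^*)-z|\le\theta^2$. Replace the first $N$ coordinates of $w^*$ by $z$, rescale the corresponding closed disc, and use the choice of $c_1$. We find that, at this boundary point, $w^*$ is within $\varepsilon$ of a function analytic on that closed disc.

Hence each principal part $w_i^*$ has norm at most $\varepsilon$. So $|w-w_0^*|\le\varepsilon$ in $H$. ∎

**Theorem 3.4.** *There is an integer $c$ such that $\beta_d(n)\le cn$ for all $d$ and $n$.*

*Proof:* Let $\mathcal O$ be the ring of formal sums $\sum_{j\ge0}w_j$, where $w_j\in\mathbb C(x_1,\dots,x_d)$ is homogeneous of degree $j$. It is a complete discrete valuation ring with residue field $\mathbb C(\mathbb P^{d-1})$. It contains $R_d$, and its valuation extends $\operatorname{ord}$.

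*Step one:* For each closed $V\subseteq X$ there is a constant $c_V$, independent of $d$, with the following property. If $z\in R_d^N$ and $\operatorname{ord}I_V(z)\ge c_Vn$, then some $w\in\widetilde X(\mathcal O)$ satisfies $\operatorname{ord}(\nu(w)-z)\ge n$.

Again we use Noetherian induction and assume that $V$ is irreducible. Choose an irreducible $W$ with $\nu(W)=V$, and choose $g$ as in the preceding proof. If $\operatorname{ord}g(z)$ exceeds a suitable constant multiple of $n$, the induction hypothesis applies.

Otherwise, for large enough $c_V$, Lemma 3.2 gives $z^*\in V(\mathcal O)$ with $\operatorname{ord}(z^*-z)\ge n$ and $g(z^*)\ne0$. This point lifts to $V'(\mathcal O)$. Its reduction is a rational map from $\mathbb P^{d-1}$ to the projective fibre of $V'$ over $z(0)$. Such a map is defined outside a subset of codimension at least two, hence on a simply connected open set. By Lemma 3.1 and Hensel's lemma, $z^*$ lifts to $W'(\mathcal O)$. This proves Step one.

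*Step two:* Let $c_0$ be the constant of Proposition 3.3 for $\widetilde X$, and suppose that $\operatorname{ord}F(z)\ge c_Xc_0n$. Step one gives $w=\sum w_j\in\widetilde X(\mathcal O)$ with $\operatorname{ord}(\nu(w)-z)\ge c_0n$.

Let $a,b$ be vectors of $d$ indeterminates, and let $K$ be the completed algebraic closure of $\mathbb C(a,b)((\tau))$. The substitution $x=\tau(a+by)$ embeds $\mathcal O$ in $H$, preserves valuations, and sends $R_d$ into $K\langle y\rangle$. Apply Proposition 3.3 after replacing $\nu(w)$ by $z$. It shows that $w$ is within $|\tau|^n$ of a vector over $K\langle y\rangle$.

Suppose that $j<n$ and that $w_0,\dots,w_{j-1}$ are polynomials. Subtract them, divide by $\tau^j$, and reduce. We find that $w_j(a+by)$ is polynomial in $y$. A rational function with no pole on a generic line is a polynomial, so $w_j$ is a polynomial.

Thus $\sum_{j<n}w_j$ is a point of $\widetilde X$ over $R_d/\mathfrak m^n$. As $\widetilde X$ is smooth, this point lifts to $R_d$. The image of the lift in $X$ is congruent to $z$ modulo $\mathfrak m^n$. ∎

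## 4. Deformations of arcs

In this section $X$ is a normal analytic space of dimension $e$, locally embedded in $\mathbb C^N$ with ideal $I$. A *deformation* of an arc $\gamma$ over a reduced germ $(S,0)$ is a map germ $z(t,s)$ into $X$ with $z(t,0)=\gamma(t)$.

We first recall Drinfeld's construction [Dr], in the analytic form that we need. Let $\gamma$ be an arc not contained in $\operatorname{Sing}X$. Split the coordinates as $(u,v)\in\mathbb C^e\times\mathbb C^{N-e}$, and choose a vector $f$ of $N-e$ elements of $I$. Put $B=\partial f/\partial v$ and $\delta=\det B$. We can make these choices so that $l=\operatorname{ord}\delta(\gamma)$ is finite. Where $\delta\ne0$, the space $X$ is smooth with coordinates $u$.

Let $E$ be the affine space of triples $\mu=(q,\bar u,\bar v)$. Here $q\in\mathbb C[t]$ is monic of degree $l$, and $\bar u,\bar v$ are polynomial vectors of degrees less than $3l$ and $2l$. For a map $z=(u,v)$ close to $\gamma$ on a small disc, let $q$ be the Weierstrass polynomial of $\delta(z)$, and put
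$$\rho(z)=(q,\ u\bmod q^3,\ v\bmod q^2),\qquad \mu_0=\rho(\gamma).$$
The *model* $M$ of $\gamma$ is the reduced subspace of a small neighborhood of $\mu_0$ in $E$ defined by
$$\delta(\bar u,\bar v)\equiv0\pmod q,\qquad (B^{\rm adj}f)(\bar u,\bar v)\equiv0\pmod{q^3}.\tag{4.1}$$

On $M$ the quotient $\delta/q$ is a unit, and $f\equiv0\pmod{q^2}$. Taylor's formula then shows that (4.1) does not depend on the representatives of $\bar u$ modulo $q^3$ and $\bar v$ modulo $q^2$. In particular, $\rho(z)\in M$ if $z$ maps into $X$.

**Lemma 4.1.** *There is a map $\psi(\mu,t,h)$ from a neighborhood of $(\mu_0,0,0)$ in $M\times\mathbb C\times\mathbb C^e$ to $X$, with $\psi(\mu_0,t,0)=\gamma(t)$. Its $u$-component is $\bar u+q^3(h_0(t)+h)$ for a fixed $h_0$. The following hold.*

*(a) We have $\rho(\psi(\mu,t,h(t)))=\mu$. Every family $z(t,s)$ in $X$ with $z(t,0)\equiv\gamma\pmod{t^{3l+1}}$ has the form $\psi(\mu(s),t,h(t,s))$.*

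*(b) Let $\mu\in M$, and let $t_i$ be the distinct roots of $q$. Then $(M,\mu)$ is the product of the models $M_i$ of the germs of $\psi(\mu,t,h)$ at the $t_i$.*

*(c) If $X$ is smooth at $\gamma(0)$, then $M$ is smooth at $\mu_0$.*

*(d) In a one-parameter family of maps to $X$, the derivative of $\rho$ vanishes if and only if $\dot u\equiv0\pmod{q^3}$.*

*Proof:* If $l=0$, then $M$ is a point and everything is clear. Otherwise choose $h_0$ so that the stated formula gives the $u$-component of $\gamma$ at $(\mu_0,t,0)$. With this $u$, (4.1) gives
$$B^{\rm adj}(u,\bar v)\,f(u,\bar v+q^2w)=q^3\big(b+(\text{unit})\,w+q\,O(w^2)\big),$$
where $b$ is holomorphic. At a root of $q$ the expression in parentheses is linear in $w$. So near each root it has a unique holomorphic zero $w$. Put $\psi=(u,\bar v+q^2w)$.

Near $\gamma(t)$, for $t\ne0$, the equations $f=0$ define $X$. By the identity theorem in $t$, the map $\psi$ takes values in $X$. The uniqueness of $w$ proves (a), and the Chinese remainder theorem proves (b).

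For (c), extend $\psi$ holomorphically to $\mu\in E$. Compose it with a local retraction of $\mathbb C^N$ onto $X$, and apply $\rho$. This retracts $(E,\mu_0)$ onto $M$, and a retract of a smooth germ is smooth.

For (d), suppose that $q^3\mid\dot u$. Differentiating $f=0$ gives $q^2\mid\dot v$, so $q^2\mid\dot\delta$. Hence $q\mid\dot q$, and $\dot q=0$ for degree reasons. The derivatives of the two remainders then vanish. The converse is immediate. ∎

From now on we extend $\psi$ to $\mu\in E$ by extending $w$. Modulo the ideal of $M$ we still have $I(\psi)=0$ and $\delta(\psi)=q\cdot(\text{unit})$.

For fixed $\mu\in M$, the map $(t,h)\mapsto\psi(\mu,t,h)$ has rank $e$ where $q\ne0$, and its value at a root of $q$ does not depend on $h$. So a given nonzero function at that point of $X$ is nonzero along the arc $\psi(\mu,t,h)$, for a general small constant $h$.

**Lemma 4.2.** *If $X$ is $(d+1)$-good, then $M$ and its normalization $\widetilde M$ are $d$-good.*

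*Proof:* Let $\mu_n:(\mathbb C^d,0)\to(E,\mu)$ satisfy the equations of $M$ to order $n^2/C$. Choose a general $h$. At each root $t_i$ of $q$, Definition 2.1 applies to the germs
$$z_{n,i}(t,x)=\psi(\mu_n(x),t,h),$$
since the witness has bounded order on them. We obtain true solutions $z_{n,i}^*$. By Lemma 4.1(b), their triples define a map $\mu_n^*$ into $M$.

Choose $j=j(n)\le n^2/C$ such that $j/n\to\infty$ and
$$\operatorname{ord}(z_{n,i}^*-z_{n,i})\ge(l+1)(j+2)\quad\text{for all }i.$$
Work modulo $(x)^j$. Let $q_i$ be the factor at $t_i$ of the first component of $\mu_n$, and let $l_i$ be its degree. As $q_i\equiv(t-t_i)^{l_i}$ modulo $(x)$, we have $(t-t_i)^{l_i(j+2)}\in(q_i^3)$. Therefore $z_{n,i}^*\equiv z_{n,i}\pmod{q_i^3}$. Uniqueness in Weierstrass preparation and division gives $\mu_n^*\equiv\mu_n\pmod{(x)^j}$.

We pass to the branches of $M$ as in Lemma 2.2, and to $\widetilde M$ by Lemma 2.3. ∎

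**Proposition 4.3.** *If $X$ is $3$-good, then $M$ is irreducible at every point.*

*Proof:* By Lemma 4.1(b), it suffices to treat $\mu_0$. Suppose that $M$ is reducible there. Choose functions $\phi_1,\phi_2$ on $E$ whose product vanishes on $M$, and arcs $\alpha_1,\alpha_2$ in $M$ through $\mu_0$ with $\phi_i\alpha_i\ne0$.

Let $g$ be a witness at $\gamma(0)$, and choose $\chi\notin I$ with $\chi I\subseteq(f)$. Fix $h$ such that $g\chi$ is nonzero along $\psi(\mu_0,t,h)$.

*Step one:* We build an approximate solution from both arcs. Put $k=(2l+1)n$. On $\mathbb C^3$, with coordinates $a,b,x$, set
$$t=ab-x^n,\qquad \mu=\alpha_1(a^k)+\alpha_2(b^k)-\mu_0,\qquad z^0=\psi(\mu,t,h).$$
The map $\mu$ satisfies the equations of $M$ modulo $(ab)^k$. Its first component satisfies $q\equiv t^l\pmod{\mathfrak m^k}$. In the ring $A=\mathbb C\{a,b,x\}/\mathfrak m^{n^2}$ we therefore have
$$(ab)^k=(t+x^n)^k\in(t^{2ln})\subseteq(q^n).$$
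So in $A$ we have $f(z^0)\in(q^n)$ and $\delta(z^0)=q\cdot(\text{unit})$.

Add $q^{n-1}B^{\rm adj}w$ to the $v$-component of $z^0$, and solve for $w$ by Hensel's lemma. This gives a holomorphic $z_n\equiv z^0\pmod{q^{n-1}}$ with $\operatorname{ord}f(z_n)\ge n^2$. Setting $a=b=0$ shows that $g(z_n)$ and $\chi(z_n)$ have order $O(n)$. In particular, $\operatorname{ord}I(z_n)\ge n^2-O(n)$.

As $X$ is $3$-good, there is a map $z^*$ into $X$ with
$$z^*-z^0\in(q^{n-1})+\mathfrak m^j,\qquad j/n\to\infty.$$
We may assume that $j\le n^2/2$.

*Step two:* We convert $z^*$ into an irreducible family of arcs. Let $S$ be the irreducible surface germ $a'b'=y^{n-2}$. Substitute
$$a=ya',\qquad b=yb',\qquad x=y(1-\tau)^{1/n}.$$
Then $t=y^n\tau$, the map $\mu$ is independent of $\tau$, and $q=y^{nl}Q$ with $Q\equiv\tau^l\pmod y$. In $\mathcal O_S\{\tau\}$ we have
$$z^*\equiv\psi(\mu,y^n\tau,h),\qquad \delta(z^*)\equiv y^{nl}Q\cdot(\text{unit})\pmod{y^j}.$$

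Let $Q^*$ be the Weierstrass polynomial in $\tau$ of $y^{-nl}\delta(z^*)$. Divide the two components of $z^*$ by $(Q^*)^3$ and $(Q^*)^2$. Modulo $y^{j-nl}$, the polynomial $Q^*$ and the two remainders agree with $Q$, $\bar u$ and $\bar v$.

Rewriting these polynomials in $t=y^n\tau$ costs at most a factor $y^{3nl}$. So $y^{nl}Q^*$ and the remainders form a triple $\mu^*$ over $\mathcal O_S$, and
$$\mu^*\equiv\mu\pmod{y^{j-4nl}}.$$
Where $y\ne0$, this triple comes from a map into $X$, so it satisfies (4.1). Thus $\mu^*$ maps $S$ into $M$. As $S$ is irreducible, we may assume by symmetry that $\phi_1(\mu^*)=0$.

Restrict to the curve $a'=y$, $b'=y^{n-3}$. There
$$\phi_1(\mu)=\phi_1\alpha_1(y^{2k})+O(y^{(n-2)k}),$$
which has order $O(n)$. This contradicts the congruence between $\mu^*$ and $\mu$. ∎

So if $X$ is $3$-good, then $\widetilde M\to M$ is a homeomorphism. Every map from a normal germ to $M$ then lifts holomorphically to $\widetilde M$.

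Let $\pi:G\to X$ be a map from a manifold, and let $\eta$ be an arc in $G$. We say that $\pi$ *lifts deformations along* $\eta$ if every deformation of $\pi\eta$ over a normal germ is the image of a deformation of $\eta$. This property is unchanged by an invertible reparametrization of $\eta$. If $X$ is smooth at $\pi\eta(0)$, it holds exactly when $\pi$ is a submersion at $\eta(0)$; for necessity, translate $\pi\eta$ in local coordinates.

In the next three results, $X$ is $3$-good and $G$ is a neighborhood of $0$ in $\mathbb C^e$.

**Lemma 4.4.** *Let $\eta_s(t)$ be a holomorphic one-parameter family in $G$, such that $\pi$ is a local isomorphism at $\eta_0(t)$ for $t\ne0$. Suppose that, for small $s\ne0$, the map $\pi$ lifts deformations along the germ of $\eta_s$ at every point of a fixed disc about $0$. Then $\pi$ lifts deformations along $\eta_0$.*

*Proof:* Let $M$ and $\psi$ belong to $\pi\eta_0$, and let a deformation $z$ of this arc be given. Choose a small closed disc $D$ on which both $z$ and $\pi\eta_s$ have the form given in Lemma 4.1(a).

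For $t$ near $\partial D$ and $(\mu,h)$ near $(\mu_0,0)$, the point $\psi(\mu,t,h)$ has a unique preimage $\sigma(\mu,t,h)$ near $\eta_0(t)$. For small $h(t)$ holomorphic near $D$, consider the integrals
$$\int_{\partial D}t^j\,\sigma(\mu,t,h(t))\,dt,\qquad j\ge0.$$
They all vanish exactly when $\sigma(\mu,t,h(t))$ extends holomorphically to $D$.

Fix a small $s\ne0$, and let $(\mu_s,h_s)$ represent $\pi\eta_s$. Let $\mu$ range over a connected neighborhood in $\widetilde M$ of the point over $\mu_0$; there is only one such point by Proposition 4.3. Let $h$ range over a ball in any finite-dimensional space containing $h_s$. The integrals are holomorphic functions on this connected normal space.

Near $(\mu_s,h_s)$, the hypothesis gives lifts locally at every point of $D$. These lifts agree on overlaps, because $\pi$ is a local isomorphism at all but finitely many points of $\eta_s(D)$. So the integrals vanish on an open set, and hence identically.

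In particular they vanish for $z$. Cauchy's formula now gives a lift of $z$ that is holomorphic in the parameters. ∎

**Lemma 4.5.** *Let $g$ be a witness at $p=\pi(0)$. Let $\eta$ be an arc through $0$ such that $g\pi\eta\ne0$ and $\pi$ is a local isomorphism at $\eta(t)$ for $t\ne0$. If $\pi$ lifts deformations along $\eta(t^n)$ for all $n$, then $\pi$ is finite at $0$.*

*Proof:* Otherwise there is a nonconstant arc $\lambda$ through $0$ in $\pi^{-1}(p)$. Write
$$\pi\big(\eta(T)+\lambda(w)\big)=p+T\sum_{j\ge0}\Theta_j(T)w^j.$$
Substitute $T=t^n$ and $w=x^n/t$, and put $\lambda_n=\eta(t^n)+\lambda(x^n/t)$. Dropping the terms with $j\ge n$ gives a holomorphic map $z_n(t,x)$. It agrees with $\pi\lambda_n$ to order $n(n-1)$, and $z_n(t,0)=\pi\eta(t^n)$. So there are true solutions $z_n^*$ with $\operatorname{ord}(z_n^*-z_n)/n\to\infty$.

We may assume that $z_n^*(t,0)=\pi\eta(t^n)$. Indeed, the model of this arc has $l=O(n)$. Write $z_n^*=\psi(\mu(x),t,h(t,x))$, and replace $h(t,x)$ by $h(t,x)-h(t,0)$. This loses at most $3l$ in the order of approximation.

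By hypothesis, $z_n^*=\pi\eta_n^*$ for a deformation $\eta_n^*$ of $\eta(t^n)$. Over $\mathbb C\{t,x/t\}$, divided differences give a square matrix $\Delta$ with
$$u\pi(\eta_n^*)-u\pi(\lambda_n)=\Delta\cdot(\eta_n^*-\lambda_n).$$
At $x=0$, the matrix $\Delta$ is the Jacobian matrix of $u\pi$ at $\eta(t^n)$. So $\det\Delta$ has order $O(n)$, and $\operatorname{ord}(\eta_n^*-\lambda_n)/n\to\infty$.

But $\lambda_n$ contains the monomial $(x^n/t)^{\operatorname{ord}\lambda}$, which has order $O(n)$ and cannot occur in $\eta_n^*$. This is a contradiction. ∎

**Proposition 4.6.** *If $\pi:G\to X$ is a local isomorphism outside an analytic set $\Sigma$ of codimension at least two, then it is a local isomorphism at $0$.*

*Proof:* Let $\eta$ be an arc through $0$ not contained in $\Sigma$. For a general vector $b$, the translates $\eta+sb$ miss $\Sigma$ for small $s\ne0$. By Lemma 4.4, $\pi$ lifts deformations along every such $\eta$. By Lemma 4.5, $\pi$ is finite at $0$.

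The Galois closure of this finite map of germs is unramified in codimension one over $G$. By purity of the branch locus it equals $G$. Thus the germ of $X$ is $G/\Gamma$ for a finite group $\Gamma$, which we may take to act linearly.

Suppose that $\sigma\in\Gamma$ has order $r>1$. Diagonalize it, with eigenvalues $\omega^{a_i}$, where $\omega$ is a primitive $r$-th root of unity and $a_i\ge1$. For general $c_i$, the arc $\eta=(c_it^{a_i})_i$ is not contained in $\Sigma$. It satisfies $\eta(\omega t)=\sigma\eta(t)\ne\eta(t)$, so $\pi\eta(t)=\gamma(t^r)$ for some arc $\gamma$.

Lift the deformation $\gamma(t^r+s)$ and set $t=0$. We get an arc $\eta_0$ with $\pi\eta_0=\gamma$. Then $\eta(t)$ is the image of $\eta_0(t^r)$ under an element of $\Gamma$. Hence $\eta(\omega t)=\eta(t)$, a contradiction. ∎

## 5. Proof of the main theorem

For a singular normal space $X$, let $\kappa(X)$ be the largest $k$ for which there is a germ $\phi:(\mathbb C^k,0)\to X$ with $\phi^{-1}(\operatorname{Sing}X)=\{0\}$. Such a germ is finite, so $1\le\kappa(X)\le\dim X$.

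We outline the remaining argument. Induction on $\kappa$ produces an arc through a singular point whose model has smooth normalization. The resulting family of arcs is a map from a manifold to $X$, and the vector fields tangent to its fibres form a free module. If they define a regular foliation, we apply Proposition 4.6 to the leaf space. If they do not, we apply it to the model of a second arc.

**Theorem 5.1.** *A singular normal space $X$ is not $(\kappa(X)+2)$-good.*

*Proof:* Take a counterexample with $\kappa(X)$ minimal. It is $3$-good.

*Step one:* There is an arc $\gamma$ through a singular point, not contained in $\operatorname{Sing}X$, for which $\widetilde M$ is smooth.

Start with any arc through a singular point that is not contained in $\operatorname{Sing}X$. Let $\mathcal B\subseteq\widetilde M$ be the set of $\mu$ such that $\psi(\mu,t_i,0)\in\operatorname{Sing}X$ for some root $t_i$ of $q$. This set is nonempty. It contains $\operatorname{Sing}\widetilde M$ by Lemma 4.1(b) and (c).

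Suppose that $\mathcal B=\operatorname{Sing}\widetilde M$. Let $\phi(x)$ be a germ realizing $\kappa(\widetilde M)$. For a suitable root $t_i$, the germ $\psi(\phi(x),t_i+t,0)$ meets $\operatorname{Sing}X$ exactly at $(x,t)=0$. Hence $\kappa(\widetilde M)\le\kappa(X)-1$. But $\widetilde M$ is $(\kappa(X)+1)$-good by Lemma 4.2, which contradicts minimality.

So $\widetilde M$ is smooth at some $\mu\in\mathcal B$. By Lemma 4.1(b), its germ there is the product of the $\widetilde M_i$, so each factor is smooth. Take for $\gamma$ the germ of $\psi(\mu,t,0)$ at a root that maps to $\operatorname{Sing}X$.

*Step two:* For this $\gamma$, regard $\psi$ as a map $Y\to X$, where $Y$ is a small neighborhood of the base point in the manifold $\widetilde M\times\mathbb C\times\mathbb C^e$. Call the lines $t\mapsto(\mu,t,h)$ *horizontal*. We claim that $\psi$ lifts deformations along every germ of a horizontal line.

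Where $q\ne0$, the map $\psi$ is a submersion. At a root $t_i$, a deformation over a normal germ $S$ gives a map $S\to M_i$. Take the other factors in Lemma 4.1(b) to be constant, and lift to a map $\mu(s)$ into $\widetilde M$. The $u$-component of the deformation determines a germ $h(t,s)$. By the uniqueness in the proof of Lemma 4.1, the deformation equals $\psi(\mu(s),t,h(t,s))$. This proves the claim.

In particular, $\psi$ is a submersion outside $\Sigma=\psi^{-1}(\operatorname{Sing}X)$.

*Step three:* The sheaf $\mathcal K$ of vector fields on $Y$ that annihilate $\psi$ is free near the base point.

A vector field annihilates $\psi$ if and only if it annihilates its $u$-component. Let $\mathcal V$ be the sheaf of fields $\xi$ with $\xi(u)\equiv0\pmod{q^3}$. As $\partial u/\partial h$ is $q^3$ times the identity,
$$\mathcal V=\mathcal K\oplus\bigoplus_{i=1}^e\mathcal O_Y\,\partial_{h_i}.$$
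Let $\mu_1,\mu_2,\dots$ be coordinates on $\widetilde M$. We show that the $\partial_{\mu_i}$ form a basis of the stalk of $T_Y/\mathcal V$ over $\mathbb C\{\mu,h\}$.

Let $\xi$ be any vector field, with flow $\Phi_s$. Then $\psi\Phi_s$ is a deformation of $\gamma$ with parameters $(\mu,h,s)$. By Lemma 4.1(a), it equals
$$\psi\big(\mu'(\mu,h,s),\,t,\,h'(\mu,t,h,s)\big),$$
where $(\mu',h')=(\mu,h)$ at $s=0$. Differentiating at $s=0$ gives $\xi\equiv\sum c_i(\mu,h)\partial_{\mu_i}$ modulo $\mathcal V$.

Conversely, suppose that such a sum lies in $\mathcal V$. By Lemma 4.1(d), the differential of $\widetilde M\to E$ kills it. That differential is generically injective, so all $c_i$ vanish.

Thus $T_Y/\mathcal V$ has depth at least $\dim Y-1$. By the Auslander–Buchsbaum formula, $\mathcal V$ is free. So is its summand $\mathcal K$.

Shrink $Y$, and let $\xi_1,\dots,\xi_a$ be a basis of $\mathcal K$. Choose a smooth point $y_0$ of $\Sigma$ near which these fields have constant rank on $\Sigma$. Put $p=\psi(y_0)$, and let $\eta$ be the horizontal line with $\eta(0)=y_0$. Near $y_0$, it meets $\Sigma$ only at $y_0$. A small change in the $h$-coordinate of $y_0$ leaves $p$ fixed, so we may assume that a witness at $p$ is nonzero along $\psi\eta$.

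*Step four:* The vectors $\xi_i(y_0)$ are linearly dependent.

Otherwise $\mathcal K$ is an involutive subbundle near $y_0$. Then $\psi$ factors as a submersion $Y\to G$ followed by a map $\pi:G\to X$, where $\dim G=e$. The map $\pi$ is a local isomorphism off $\pi^{-1}(\operatorname{Sing}X)$. It lifts deformations along the image $\bar\eta$ of $\eta$.

For $s\ne0$, each germ of $\bar\eta(t^n-s)$ either avoids $\pi^{-1}(\operatorname{Sing}X)$ or is a reparametrization of $\bar\eta$. By Lemma 4.4, $\pi$ lifts deformations along $\bar\eta(t^n)$ for every $n$. By Lemma 4.5, $\pi$ is finite. As $X$ is normal, $\pi^{-1}(\operatorname{Sing}X)$ then has codimension at least two. Proposition 4.6 shows that $X$ is smooth at $p$, which is false.

*Step five:* We set up the second model.

The quotient $T_Y/\mathcal K$ is torsion-free, so $\mathcal K$ is a subbundle outside codimension two. By Step four and the choice of $y_0$, the set $\Sigma$ has codimension at least two at $y_0$. A slice transversal to $\Sigma$ shows that $\kappa(X)\ge2$. So $X$ is $4$-good.

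After a change of basis, $\xi=\xi_1$ vanishes on $\Sigma$ near $y_0$. Translate $y_0$ to the origin of $\mathbb C^m$, where $m=\dim Y$. Let $\Xi$ be the square matrix with columns $\xi_1,\dots,\xi_a,\partial_{h_1},\dots,\partial_{h_e}$.

Put $\zeta_0(t)=\eta(t^{2m})$. Let $M',\psi',\rho',l'$ be the data attached to the arc $\psi\zeta_0$, formed with the same $f$. Note that $l'\ge2m$. Let $P$ be a small neighborhood of $\zeta_0$ in the space of polynomial maps $\mathbb C\to\mathbb C^m$ of degree less than $3l'$. We restrict these maps to a small disc $D$.

For $\zeta\in P$, let $q_\zeta$ be the Weierstrass polynomial of $\delta(\psi\zeta)$. The map $\zeta\mapsto\rho'(\psi\zeta)$ lifts to a map
$$\Pi:P\to\widetilde{M'}.$$
Let $L_\zeta\subseteq T_\zeta P$ consist of the polynomial vectors that lie in $\Xi(\zeta)\mathcal O(D)^m$.

*Claim:* The fibre of $\Pi$ through $\zeta_0$ is smooth, with tangent space $L_{\zeta_0}$.

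*Proof of the claim:* Suppose first that $\psi$ lifts deformations along $\zeta$ at every root of $q_\zeta$. Write $\psi\zeta=\psi'(\Pi(\zeta),t,h(t))$. Lift the family $\psi'(\mu',t,h(t))$, with $\mu'\in\widetilde{M'}$, near each root. Reduce the lifts modulo the cube of the first component of $\mu'$, and combine them by the Chinese remainder theorem. The result is a local section of $\Pi$ through $\zeta$. So $\widetilde{M'}$ is smooth at $\Pi(\zeta)$, and $\Pi$ is a submersion at $\zeta$.

This applies to every $\zeta$ that misses $\Sigma$. The remaining $\zeta$ form an irreducible proper analytic germ $P_\Sigma$. Indeed, they are the image of the smooth germ $\{(\zeta,t):\zeta(t)\in\Sigma\}$, of codimension at least two, under a finite projection. By Step two, the argument also applies to the points $\eta(t^{2m}-s)$ of $P_\Sigma$, for $s\ne0$. Hence, outside an analytic set of codimension at least two, $\Pi$ is a submersion to the smooth locus.

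Next, $q^3T_Y\subseteq\mathcal V$. So $L_\zeta$ is the image of multiplication by $\Xi(\zeta)$ modulo $q_\zeta^3$. Its codimension is the number of zeros of $\det\Xi(\zeta)$ in $D$, which is constant. Thus $L$ is a holomorphic subbundle of the tangent bundle of $P$.

If $\zeta$ misses $\Sigma$, then the $\xi_i$ frame $\ker d\psi$ along $\zeta$. In that case $L_\zeta$ consists of the variations with $\dot u\equiv0\pmod{q_\zeta^3}$. By Lemma 4.1(b), (c) and (d), this is $\ker d\Pi$.

It follows that $L$ is involutive and that $\Pi$ factors through its leaf space. The induced map to $\widetilde{M'}$ is a local isomorphism outside codimension two. By Lemma 4.2, $\widetilde{M'}$ is $3$-good. So Proposition 4.6 shows that the induced map is a local isomorphism at the base point. This proves the claim.

*Step six:* We find a formal curve in this fibre that is not tangent to $L_{\zeta_0}$.

The linear part of $\xi$ at the origin is nilpotent. Otherwise a constant multiple of $\xi$ would have an eigenvalue with negative real part. The stable manifold theorem would give a nonconstant trajectory tending to the origin. The map $\psi$ is constant on this trajectory, so the trajectory lies in $\Sigma$. This is impossible, since $\xi$ vanishes on $\Sigma$.

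Choose linear coordinates such that $\xi(y_i)\in\operatorname{span}(y_{i+1},\dots,y_m)+(y)^2$. Give $y_i$ the weight $m+i$. Then $\xi$ raises weights by at least one. Each $y_i(\zeta_0)$ has order at least $2m$, so $(\xi^jy_i)(\zeta_0)$ has order greater than $j$. Therefore
$$\zeta_s(t)=\sum_{j\ge0}\frac{s^j}{j!\,t^j}\,(\xi^jy)(\zeta_0(t))$$
has entries in $\mathbb C[[s,t]]$.

This is the formal flow of $\xi$ for time $s/t$, applied to $\zeta_0$. As $\xi$ annihilates $\psi$, we have $\psi\zeta_s=\psi\zeta_0$. So the reduction of $\zeta_s$ modulo $t^{3l'}=q_{\zeta_0}^3$ is a formal curve in $P$ along which $\rho'(\psi\zeta)$ is constant. As $\widetilde{M'}\to M'$ is a homeomorphism, this curve lies in the fibre of $\Pi$.

By the claim, its tangent vector lies in $L_{\zeta_0}$. Hence
$$t^{-1}\xi(\zeta_0)\in\Xi(\zeta_0)\,\mathbb C\{t\}^m.$$
But $\xi(\zeta_0)$ is the first column of $\Xi(\zeta_0)$, whose determinant is nonzero. So $t^{-1}\in\mathbb C\{t\}$, a contradiction. ∎

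We can now collect the results.

**Theorem 5.2 (The Main Theorem).** *If $X$ satisfies $(\star)$, then $\beta_d(n)\le cn$ for some $c$ and all $d$ and $n$. Otherwise $\beta_d(n)\ge\varepsilon n^2$ for some $\varepsilon>0$, all $n$, and all $d\ge\dim X+2$.*

*Proof:* The first statement is Theorem 3.4. For the second, it suffices to take $d=\dim X+2$. As $X\ne\mathbb C^N$, we have $\beta_d(n)\ge1$ for $n\ge1$. So if no $\varepsilon$ exists, then $\liminf\beta_d(n)/n^2=0$.

By Lemmas 2.2 and 2.3, both $X$ and $\widetilde X$ are then $d$-good. Theorem 5.1 shows that $\widetilde X$ is smooth, and Lemma 2.4 gives $(\star)$. ∎

## 6. Examples

**Example 6.1.** Let $X$ be a curve. Its normalization is smooth and locally injective, so $(\star)$ holds. In particular, let $p$ and $q$ be coprime positive integers. There is a constant $c$, depending only on $p$ and $q$, with the following property. If $f,g\in R_d$ satisfy $f^p\equiv g^q\pmod{\mathfrak m^{cn}}$, then
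$$f\equiv h^q,\qquad g\equiv h^p\pmod{\mathfrak m^n}$$
for some $h\in R_d$. Rond considers this problem in [R3] and obtains a doubly exponential bound for $d=2$.

**Example 6.2.** A system of homogeneous polynomials has linear Artin approximation for all $d$ if and only if its zero set is a union of linear subspaces.

Such a union clearly satisfies $(\star)$. Conversely, consider an irreducible component whose normalization is smooth. The coordinate ring of the normalization is positively graded and regular, so it is a weighted polynomial ring. It is finite over a subring generated in degree one, so all the weights equal one. The component is then the image of a linear map.

This applies, for instance, to $Z_1^a+Z_2^a+Z_3^a$ with $a\ge2$. Its Artin function is at least quadratic for $d\ge4$.

**Example 6.3.** The second half of $(\star)$ can depend on a parity. For $k\ge1$, consider
$$Z_3^2=Z_2\,(Z_1^k-Z_2)^2.$$
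The normalization is $(a,b)\mapsto\big(a,\ b^2,\ b(a^k-b^2)\big)$. If $k$ is odd, the arc $(t^2,t^k)$ violates $(\star)$.

Let $k$ be even, and suppose that an arc $(a(t),b(t))$ violates $(\star)$. Then, for some root of unity $\omega$,
$$a(\omega t)=a(t),\qquad b(\omega t)=-b(t)\ne0,\qquad b^2=a^k.$$
The last equation gives $b=\pm a^{k/2}$, which contradicts the first two. So for $d\ge4$ the Artin function is linearly bounded when $k$ is even, and at least quadratic when $k$ is odd.
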